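\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\Ur}{U_{{\rm r}}}
\newcommand{\Urs}{U_{{\rm rs}}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\begin{document}
\title[Reflection symmetries and a Brjuno-type threshold]{Reflection symmetries of almost periodic functions and a Brjuno-type threshold for point spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary almost periodic function on $\ZZ$, we determine the Haar measure of the set of elements of the hull that are even up to an error $\eps$. With $b$ independent frequencies it is $(c+o(1))\eps^b$, and we characterize when $c>0$; Damanik and Killip had obtained $O(\eps)$ for $b\ge1$. We then show that the Jitomirskaya-Simon criterion applies on a set of measure zero or one. The second case occurs exactly when the hull contains an even function and a Brjuno-type series of periodic approximation errors diverges. This series is also the threshold for point spectrum. If it diverges, no Schr\"odinger operator in the hull has an eigenvalue. Every rate of approximation for which it converges is met by an even potential with almost sure Anderson localization.
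\end{abstract}
\maketitle

\section{Introduction}
This article asks how much of an almost periodic hull is close to being reflection symmetric, and what the answer means for Schr\"odinger operators. On $\ell^\infty(\ZZ)$ let $[Tg](n)=g(n+1)$, $[Rg](n)=g(-n)$ and $d(g,g')=\|g-g'\|_\infty$. Throughout, $f:\ZZ\to\RR$ is almost periodic, so that its hull $U=\overline{\{T^mf:m\in\ZZ\}}$ is a compact abelian group. We write $\mu$ for the Haar probability measure and set
$$
\Ur(\eps)=\{g\in U: d(Rg,g)\le\eps\}.
$$
Damanik and Killip \cite{dk} proved that $\mu(\Ur(\eps))\le C\eps$ unless $f$ is limit periodic, that is, a uniform limit of periodic functions.

To describe the true size of this set, let
$$
D(\eps)=\{g\in U:d(g,f)\le\eps\},\qquad \nu(\eps)=\mu(D(\eps)).
$$
The dual group $\widehat U$ is identified with the subgroup of $S^1$ generated by the frequencies of $f$. Let $b\in\{0,1,\dots,\infty\}$ be its rank; the limit periodic case is $b=0$. Put $\kappa=2$ if $-1\in\widehat U$, and $\kappa=1$ otherwise.

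\begin{theorem}\label{refl}
{\rm(a)} If $U$ contains no even function, then $\Ur(\eps)$ is empty for small $\eps$. Otherwise, $\mu(\Ur(\eps))=\kappa\,\nu(\eps)$ for all small $\eps$.

{\rm(b)} If $b=\infty$, then $\mu(\Ur(\eps))=O(\eps^s)$ for every $s$. If $b<\infty$, then
$$
\lim_{\eps\downarrow0}\,\eps^{-b}\mu(\Ur(\eps))
$$
exists and is finite. It is non-zero if and only if $U$ contains an even function, $U\cong\TT^b\times\ZZ/m\ZZ$ for some $m$, and $g\mapsto g(0)$ is Lipschitz in these coordinates.
\end{theorem}

In particular, the bound of \cite{dk} has the right order only when $b=1$ and the sampling function is Lipschitz.

The interest in $\Ur(\eps)$ comes from the operators
$$
[H_gu](n)=u(n+1)+u(n-1)+g(n)u(n),\qquad g\in U,
$$
in $\ell^2(\ZZ)$. Fix $B>0$ and define
$$
U^{(n)}=\{g\in U:d(RT^{2n}g,g)\le e^{-Bn}\},\qquad \Urs=\limsup_{n\to\infty}U^{(n)}.
$$
Jitomirskaya and Simon \cite{js} showed that, for $B$ large in terms of $f$, the operator $H_g$ has no eigenvalues when $g\in\Urs$. Their criterion has since been extended to palindromic subshifts \cite{hks}, made sharp for the almost Mathieu operator \cite{jl}, and carried over to CMV matrices \cite{cf}. Damanik and Killip deduced from their bound that $\mu(\Urs)=0$ if $b\ge1$. They also gave limit periodic examples, with exponentially good periodic approximants, for which $\Urs=U$. We know of no later work on the limit periodic functions that lie in between.

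Let $\eta(q)$ be the $\ell^\infty$ distance from $f$ to the $q$-periodic functions, and put
$$
\II(f)=\int_0^1\nu(\eps)\,\frac{d\eps}{\eps},\qquad
\beta(f)=\limsup_{q\to\infty}\frac1q\log\frac1{\eta(q)}.
$$
By a \emph{chain} we mean a strictly increasing sequence of positive integers, each dividing the next. Proposition \ref{brjuno} below shows that $\II(f)=\infty$ if and only if
\begin{equation}\label{series}
\sum_k\frac1{q_k}\log\frac1{\eta(q_k)}=\infty\quad\text{for some chain $(q_k)$.}
\end{equation}
This forces $f$ to be limit periodic, but it is much weaker than $\beta(f)>0$.

\begin{theorem}\label{zeroone}
If $U$ contains no even function, then $\Urs=\emptyset$. Otherwise the following hold for every $B>0$.

{\rm(a)} $\mu(\Urs)=0$ if $\II(f)<\infty$, and $\mu(\Urs)=1$ if $\II(f)=\infty$.

{\rm(b)} $\Urs=U$ if $\kappa\beta(f)>B$, and $\Urs\ne U$ if $\kappa\beta(f)<B$.
\end{theorem}

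Part (a) is a shrinking target law, comparable to the one of Fuchs and Kim \cite{fk} for circle rotations. In (b), both outcomes are possible when $\kappa\beta(f)=B$. All symmetries in this article are global; we do not study the local variants used in \cite{hks,cf}.

It turns out that as soon as the criterion applies on a set of positive measure, its conclusion holds on the whole hull. No symmetry is needed for this.

\begin{theorem}\label{noev}
If $\II(f)=\infty$, then $H_g$ has no eigenvalues for any $g\in U$.
\end{theorem}

This should be compared with Gordon's lemma \cite{g}, which calls for errors that are exponentially small in the period, also in its sharp form \cite{liu}. Theorem \ref{noev} allows, for instance, $\eta(2^k)=\exp(-2^k/k)$. Our last result shows that \eqref{series} cannot be weakened along any chain, even if $f$ is assumed to be even.

\begin{theorem}\label{local}
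Let $(q_k)$ be a chain and let $\eps_k\in(0,1)$ satisfy $\sum_kq_k^{-1}\log(1/\eps_k)<\infty$. Then there is an even limit periodic $f$, with $\eta(q_k)\le\eps_k$ for all large $k$, such that for $\mu$-almost every $g\in U$ the operator $H_g$ has pure point spectrum and exponentially decaying eigenfunctions.
\end{theorem}

Limit periodic potentials with pure point spectrum were constructed by P\"oschel \cite{p} and by Damanik and Gorodetski \cite{dg}; see \cite{df} for a survey. The small divisor condition in P\"oschel's KAM scheme is also of Brjuno type, but it requires the translates of the potential to be pointwise separated, which fails for even functions. We use instead a hierarchical series with random coefficients and apply eigenvalue estimates in parameter space, an idea taken from Chulaevsky \cite{ch1,ch2}.

Section 2 collects facts about the hull and describes the balls $D(\eps)$. Theorems \ref{refl} and \ref{zeroone} are proved in Section 3, Theorem \ref{noev} in Section 4, and Theorem \ref{local} in Section 5.

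\section{Preliminaries}
We begin with standard material, for which see \cite[Section 2]{dk}. Write $f_m=T^mf$. The rule $f_m*f_n=f_{m+n}$ extends continuously to the group law of $U$. The identity is $f$, we have $Tg=f_1*g$, and $d$ is translation invariant. Powers and inverses of elements of $U$ always refer to $*$. Replacing $f$ by another element of $U$ changes none of $\mu,\nu,\eta,b,\kappa$. Hence, \emph{whenever $U$ contains an even function, we assume that $f$ is even.}

Let $\Phi(g)=g(0)$, so that $d(g,f)=\sup_{h\in U}|\Phi(g*h)-\Phi(h)|$. Taking Fourier coefficients in $h$ gives $|\widehat\Phi(\xi)|\,|\xi(g)-1|\le d(g,f)$ for $\xi\in\widehat U$. The characters with $\widehat\Phi(\xi)\ne0$ separate points, so they generate $\widehat U$. Thus every $\xi\in\widehat U$ obeys
\begin{equation}\label{lip}
|\xi(g)-1|\le C_\xi\,d(g,f),\qquad g\in U.
\end{equation}

The closed subgroup $U_q$ generated by $f_q$ has index at most $q$. Directly from the definition of $\eta$,
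\begin{equation}\label{per}
\eta(q)\le\max_{g\in U_q}d(g,f)\le2\eta(q).
\end{equation}
The subgroup $U_2$ is the set of all squares. Its annihilator is $\widehat U\cap\{\pm1\}$, so it has index $\kappa$. In particular it is open.

For the rest of this section let $f$ be aperiodic. A ball $D(\eps)$, $\eps>0$, which happens to be a subgroup is open and has finite index. We list all such subgroups as
$$
U=G_0\supsetneq G_1\supsetneq G_2\supsetneq\cdots,
$$
and write $q_k$ for the index of $G_k$ and $\rho_k=\max_{g\in G_k}d(g,f)>0$. Then $G_k=D(\rho_k)$, each $q_k$ properly divides $q_{k+1}$, and $U/G_k$ is cyclic with generator $f_1$. Since $U_{q_k}\subseteq G_k$, \eqref{per} gives $\eta(q_k)\le\rho_k$. If the list is infinite, then $\rho_k\to0$, because $\nu(\rho_k)=1/q_k\to0$. If it ends with $G_K$, we put $\rho_{K+1}=0$, and for $k=K$ the first alternative below does not occur.

The next lemma is a simple case of the principle that small doubling produces a subgroup.

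\begin{lemma}\label{balls}
Let $\eps>0$ and $\rho_{k+1}\le\eps<\rho_k$. Then either $D(\eps)=G_{k+1}$, or
$$
\nu(\eps)\le\frac2{q_k}\Big(\frac{\eps}{\rho_k}\Big)^{1/3}.
$$
\end{lemma}
\noindent{\it Proof.} If the first alternative fails, no ball $D(t)$ with $\eps\le t<\rho_k$ is a subgroup. Let $\eps\le s\le\rho_k/5$. The ball $D(2s)$ is closed under inverses, hence not under products, and so there is $h\in D(4s)\setminus D(2s)$. The sets $D(s)$ and $h*D(s)$ are disjoint and lie in $D(5s)$. Therefore $\nu(5s)\ge2\nu(s)$. With $i=\lfloor\log_5(\rho_k/\eps)\rfloor$ we obtain $\nu(\eps)\le2^{-i}\nu(5^i\eps)\le2^{-i}/q_k$. It remains to note that $\log_52>1/3$.\hfill$\Box$

\begin{prop}\label{brjuno}
For every almost periodic $f$, the condition $\II(f)=\infty$ is equivalent to \eqref{series}. If it holds and $f$ is aperiodic, then the list $(G_k)$ is infinite and $\sum_kq_k^{-1}\log(1/\rho_k)=\infty$.
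\end{prop}
\noindent{\it Proof.} For periodic $f$ both conditions hold, with $\log(1/0)=\infty$. Let $f$ be aperiodic. By \eqref{per}, $\nu(\eps)\ge1/q$ whenever $2\eta(q)\le\eps$. Along any chain $(q'_k)$ the reciprocals decrease at least by a factor two, so
$$
\nu(\eps)\ge\frac12\sum_{k:\,2\eta(q'_k)\le\eps}\frac1{q'_k}.
$$
Integrating, we see that \eqref{series} implies $\II(f)=\infty$. Conversely, integrating Lemma \ref{balls} over each interval $[\rho_{k+1},\rho_k)$ gives
$$
\int_0^{\rho_0}\nu(\eps)\frac{d\eps}\eps\le\sum_{k\ge1}\frac1{q_k}\log\frac{\rho_{k-1}}{\rho_k}+\sum_{k\ge0}\frac6{q_k}\le\sum_{k\ge1}\frac1{q_k}\log\frac{\rho_0}{\rho_k}+12,
$$
where the sums run over the list. If $\II(f)=\infty$, this proves the last assertion, and \eqref{series} follows from $\eta(q_k)\le\rho_k$.\hfill$\Box$

\section{The size of $\Ur(\eps)$ and of $\Urs$}
Here we prove Theorems \ref{refl} and \ref{zeroone}, and then give two examples.

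\medskip
\noindent{\it Proof of Theorem \ref{refl}.} (a) If $U$ has no even element, then $d(Rg,g)$ has a positive minimum on $U$. If $f$ is even, then $Rf_m=f_{-m}$, and by continuity $Rg=g^{-1}$ on $U$. Hence
\begin{equation}\label{square}
\Ur(\eps)=\{g\in U:g^2\in D(\eps)\}.
\end{equation}
Squaring is a continuous homomorphism onto $U_2$, so it carries $\mu$ to the Haar probability measure $\kappa\mu|_{U_2}$. Thus $\mu(\Ur(\eps))=\kappa\mu(D(\eps)\cap U_2)$. Since $U_2$ is open, it contains $D(\eps)$ for small $\eps$.

(b) By (a), it suffices to study $\nu$. Let $\xi_1,\dots,\xi_s\in\widehat U$ be multiplicatively independent. Under $\mu$ they are independent and uniformly distributed on $S^1$. By \eqref{lip}, there are constants $C,C'$ with
$$
D(\eps)\subseteq Y(\eps):=\{g:|\xi_j(g)-1|\le C\eps\text{ for }1\le j\le s\},\qquad\mu(Y(\eps))\le C'\eps^s.
$$
This settles the case $b=\infty$. Now let $s=b<\infty$, and let $Z$ be the common kernel of the $\xi_j$. It is dual to the torsion group $\widehat U/\langle\xi_1,\dots,\xi_b\rangle$, so it is finite exactly when $\widehat U$ is finitely generated. As finite subgroups of $S^1$ are cyclic, this means $U\cong\TT^b\times\ZZ/m\ZZ$ for some $m$.

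Suppose $Z$ is infinite. Choose any $M$ distinct points $h_i\in Z$. For small $\eps$ the sets $h_i*D(\eps)$ are disjoint subsets of $Y(\eps)$, so $M\nu(\eps)\le C'\eps^b$. Since $M$ is arbitrary, $\nu(\eps)=o(\eps^b)$.

Suppose finally that $U=\TT^b\times\ZZ/m\ZZ$, where $\TT=\RR/\ZZ$. For $x\in\RR^b$ let $\phi(x)$ be the $d$-distance from $(x\bmod\ZZ^b,0)$ to the identity. The function $\phi$ is continuous, even and subadditive. For $t_0>0$ we have $\phi(t_0x)\le\lfloor t_0/t\rfloor\phi(tx)+o(1)$ as $t\downarrow0$, and therefore
$$
\|x\|_*:=\sup_{t>0}\frac{\phi(tx)}t=\lim_{t\downarrow0}\frac{\phi(tx)}t\in[0,\infty].
$$
By \eqref{lip}, for small $\eps$ the ball $D(\eps)$ lies in the identity component, within Euclidean distance $C''\eps$ of the identity. Dominated convergence now gives
$$
m\,\eps^{-b}\nu(\eps)=\big|\{|x|\le C'':\phi(\eps x)\le\eps\}\big|\longrightarrow\big|\{|x|\le C'':\|x\|_*\le1\}\big|.
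$$
The set where $\|x\|_*<\infty$ is a linear subspace, on which $\|\cdot\|_*$ is a seminorm. The limit is positive if and only if this subspace is $\RR^b$. This is equivalent to $\phi(x)=O(|x|)$, and hence to $\Phi$ being Lipschitz.\hfill$\Box$

\medskip
\noindent{\it Proof of Theorem \ref{zeroone}.} From $RT^{2n}=T^{-n}RT^n$ we get $U^{(n)}=T^{-n}\Ur(e^{-Bn})$. If $U$ has no even element, these sets are eventually empty. So let $f$ be even. By \eqref{square},
\begin{equation}\label{un}
g\in U^{(n)}\iff(T^ng)^2\in D(e^{-Bn})\iff g^{-2}\in D_n:=f_{2n}*D(e^{-Bn}).
\end{equation}

\emph{The case $\II(f)<\infty$.} Since $\nu$ is monotone, $\sum_n\nu(e^{-Bn})<\infty$. Theorem \ref{refl}(a) and Borel-Cantelli give $\mu(\Urs)=0$.

\emph{The case $\kappa\beta(f)>B$.} Fix $\beta'$ with $B/\kappa<\beta'<\beta(f)$. By \eqref{per}, there are arbitrarily large $q$ with $U_q\subseteq D(e^{-\beta'q})$. For large such $q$ we have $f_q\in U_2$, so $\kappa$ divides $q$. Given $g\in U$, choose $j$ with $T^jg\in U_q$. Then $(T^ng)^2\in U_q$ for all $n\equiv j\pmod{q/\kappa}$. One such $n$ lies in $[\sqrt q,\sqrt q+q/\kappa)$, and it obeys $Bn\le\beta'q$ if $q$ is large. Thus $g\in U^{(n)}$ for arbitrarily large $n$, and $\Urs=U$.

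This covers periodic $f$, for which $\beta(f)=\infty$. From now on $f$ is aperiodic. We use the subgroups $G_k$ of Section 2 and put $\ell_k=B^{-1}\log(1/\rho_k)$.

\emph{The case $\II(f)=\infty$.} Let $n_k=\min(q_k,\lfloor\ell_k/2\rfloor)$, considering only $k$ so large that $n_k\ge1$. By Proposition \ref{brjuno}, $n_k\to\infty$ and $\sum n_k/q_k=\infty$. Define
$$
A_k=\bigcup_{n_k<n\le2n_k}T^{-n}G_k,\qquad\text{so that}\quad\mu(A_k)=\frac{n_k}{q_k}.
$$
If $T^ng\in G_k$ and $n\le\ell_k$, then $(T^ng)^2\in G_k\subseteq D(e^{-Bn})$. Hence $\limsup A_k\subseteq\Urs$ by \eqref{un}.

Let $j<k$. Among $n_k$ consecutive integers, at most $(n_k/q_j+1)n_j$ lie in $n_j$ prescribed classes modulo $q_j$. Therefore
$$
\mu(A_j\cap A_k)\le\mu(A_j)\mu(A_k)+\frac{n_j}{q_k},\qquad\text{and}\qquad\sum_{k>j}\frac{n_j}{q_k}\le\mu(A_j).
$$
So the variance of $\sum_{k\le K}\chi_{A_k}$ is at most three times its mean, and the mean tends to infinity with $K$. By Chebyshev's inequality, almost every $g$ lies in infinitely many $A_k$.

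\emph{The case $\kappa\beta(f)<B$.} If the list $(G_k)$ is finite, then $\II(f)<\infty$ and $\Urs$ is a null set. So assume that it is infinite. For large $k$ we have $G_k\subseteq U_2$, and $U_2/G_k$ is cyclic of order $p_k=q_k/\kappa$ with generator $f_2$. Fix $\theta',\theta$ with $\kappa\beta(f)/B<\theta'<\theta<1$. Since $\eta(q_k)\le\rho_k$, we have $\ell_k\le\theta'p_k$ for large $k$.

We claim that for large $k$ and every integer $m\in[\theta p_k,p_k]$ there is an integer $m'\in[\theta p_{k+1},p_{k+1}]$ with $m'\equiv m\pmod{p_k}$ and
$$
(f_{2m'}*G_{k+1})\cap D_n=\emptyset\quad\text{for all }\ell_k<n\le\ell_{k+1}.
$$
Given the claim, start from $m=p_k$ for a large $k$ and iterate. This produces nested compact cosets in $U_2$. Their common point has the form $g^{-2}$ and lies in only finitely many $D_n$, so $g\notin\Urs$ by \eqref{un}.

To prove the claim, let $r=q_{k+1}/q_k\ge2$. Call $f_{2m'}*G_{k+1}$ a candidate if $m'=m+jp_k$ with $\theta(r-1)\le j\le r-1$. Such $m'$ lie in the required range. There are at least $(1-\theta)r/2$ candidates, so their total measure is at least $(1-\theta)/(2q_k)$.

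Let $\ell_k<n\le\ell_{k+1}$ and $\eps=e^{-Bn}$, so that $\rho_{k+1}\le\eps<\rho_k$. If $D(\eps)=G_{k+1}$, then $D_n$ is a coset of $G_{k+1}$, and it is not a candidate because $0<n\le\theta'p_{k+1}$. Suppose $D(\eps)\ne G_{k+1}$ and $D_n$ meets a candidate. Since $D_n\subseteq f_{2n}*G_k$, we have $n\equiv m\pmod{p_k}$, whence
\begin{equation}\label{late}
n\ge m\ge\ell_k+(\theta-\theta')p_k.
\end{equation}
In particular $2\eps<\rho_k$ for large $k$. All cosets of $G_{k+1}$ that meet $D_n$ lie in $f_{2n}*D(2\eps)$. By Lemma \ref{balls}, their total measure is at most $2q_k^{-1}(2e^{-B(n-\ell_k)})^{1/3}$. The sum of these bounds over all $n$ obeying \eqref{late} is $o(1/q_k)$. Thus some candidate meets none of the $D_n$.\hfill$\Box$

\medskip
\noindent{\it Examples.} (i) Let $f(n)=\sum_{k\ge1}c_k\cos(2\pi n/2^k)$ with $c_k=\exp(-2^kk^{-\gamma})$ and $\gamma>0$. Then $\eta(2^k)\le2c_{k+1}$ for large $k$. Also $\eta(q)\ge c_k/2$ for $q<2^k$, as one sees from the Fourier coefficient at $e^{2\pi i/2^k}$. Hence $\beta(f)=0$, and \eqref{series} holds exactly when $\gamma\le1$. So $\Urs$ is a proper subset of full measure for $\gamma\le1$, and a null set for $\gamma>1$.

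(ii) Given $\rho_k$ decreasing strictly to $0$, let $f=\sum_{k\ge0}(\rho_k-\rho_{k+1})\chi_{3^{k+1}\ZZ}$. Then $\kappa=1$, and $d(f_n,f)=2\eta(n)=\rho_k$ if $3^k$ is the largest power of $3$ dividing $n\ge1$. For $\rho_k=2e^{-B3^k}$, \eqref{un} gives $f\notin\Urs$. For $\rho_k=e^{-B(3^k+k)}$, every $g$ lies in some $U^{(n)}$ with $k<n\le k+3^k$, for each $k$, so $\Urs=U$. In both cases $\beta(f)=B$.

\section{Absence of eigenvalues}
The density of states is the compactly supported probability measure
$$
N(I)=\int_U\langle\delta_n,\chi_I(H_h)\delta_n\rangle\,d\mu(h),
$$
which does not depend on $n$. By the Thouless formula \cite{as,cs}, for \emph{every} $E\in\RR$ the integral $\int\log|E-E'|\,dN(E')$ equals the Lyapunov exponent, and so it is non-negative. Consequently
\begin{equation}\label{thouless}
\int_0^1N([E-t,E+t])\,\frac{dt}t=\int\log_+\frac1{|E-E'|}\,dN(E')<\infty.
\end{equation}
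We combine this with the well-known fact that approximate eigenvectors bound $N$ from below; compare \cite[Lemma 7.1]{hsy}. The point is that a single eigenvector serves on an entire ball, at every scale.

\medskip
\noindent{\it Proof of Theorem \ref{noev}.} Suppose $H_gu=Eu$ with $\|u\|=1$. Choose $M$ so that $w=\chi_{[-M,M]}u$ obeys $\|u-w\|\le1/10$. Let $h\in U$ with $d(h,g)\le\eps$, and let $P=\chi_{[E-2\eps,E+2\eps]}(H_h)$. As $\|(H_h-E)u\|\le\eps$, the spectral theorem gives $\|(1-P)u\|\le1/2$. Hence $\|Pw\|\ge\sqrt3/2-1/10>3/4$, and by Cauchy-Schwarz
$$
\sum_{|n|\le M}\langle\delta_n,P\delta_n\rangle\ge\|Pw\|^2\ge\frac12.
$$
These $h$ form a set of measure $\nu(\eps)$. Integrating over it, we find
$$
(2M+1)\,N([E-2\eps,E+2\eps])\ge\tfrac12\nu(\eps)\qquad\text{for all }\eps>0.
$$
Since $M$ does not depend on $\eps$, \eqref{thouless} implies $\II(f)<\infty$.\hfill$\Box$

\section{Localized examples}
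In this section $(q_k)_{k\ge1}$ and $(\eps_k)$ are the sequences in Theorem \ref{local}. Dropping a term if necessary, we assume $q_1\ge2$. Put $a_1=1$ and $a_{k+1}=\eps_ka_k/2$. Then
\begin{equation}\label{amp}
\sum_{j>k}a_j\le2^{1-k}\eps_k,\qquad\sum_k\frac1{q_k}\log\frac1{a_{k+1}}\le2\sum_k\frac1{q_k}\log\frac2{\eps_k}<\infty.
\end{equation}
For $j\ge0$ let $k(j)$ be the least $k$ with $q_k\ge2^{j+1}$, and define
$$
\tau_j=2^{-6j}a_{k(j)},\qquad w_j=\log\frac{\tau_j}{\tau_{j+1}},\qquad S=\sum_{j\ge0}2^{-j}w_j.
$$
Note that $\tau_0=1$. If $k(j)\le k<k(j+1)$, then $q_k<2^{j+2}$. Therefore
$$
S\le12\log2+4\sum_kq_k^{-1}\log(2/\eps_k)<\infty.
$$
We fix $C_1=41+407S$ and the coupling constant $\lambda=(8e^{C_1+1})^4$.

Let $v_k$ be an even $q_k$-periodic function, where the values $v_k(n)$, for $k\ge1$ and $0\le n\le q_k/2$, are independent and uniformly distributed on $[0,1]$. Independently of $v=(v_k)$, choose $\omega=(\omega_k)$ from $\Omega=\varprojlim\ZZ/q_k\ZZ$ according to Haar measure. Set
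$$
V_\omega(n)=\sum_ka_kv_k(n+\omega_k)\in[0,2],\qquad K=\lambda^{-1}H_{\lambda V_\omega}.
$$
For finite $X\subset\ZZ$, let $K_X$ be the restriction of $K$ to $\ell^2(X)$. All these operators have spectrum in $[-1,3]$. Intervals of sites are understood to be subsets of $\ZZ$, and eigenvalues are counted with multiplicity.

Given $\omega$, call an interval $\Lambda$ \emph{$k$-free} if $\Lambda+\omega_k$ lies in $[iq_k/2,(i+1)q_k/2]$ for some $i\in\ZZ$. In that case the variables $v_k(n+\omega_k)$, $n\in\Lambda$, are independent.

We shall use Minami's estimate \cite{m}, in the form stated in \cite[Section 1]{cgk}. Let $A$ be a real symmetric $n\times n$ matrix, and let $W$ be diagonal with independent entries whose densities are at most $1/a$. Then $A+W$ has two or more eigenvalues in a given interval $I$ with probability at most $\frac12(\pi n|I|/a)^2$.

\begin{lemma}\label{spacing}
Fix $\omega$, a subset $X$ of a $k$-free interval, and $0<s\le1$. The probability that $K_X$ has two eigenvalues at distance at most $a_ks$ is at most $40|X|^3s$.
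\end{lemma}
\noindent{\it Proof.} Condition on all $v_i$ with $i\ne k$. Then $K_X=A+W$ as above with $a=a_k$, and its spectrum lies in $\sigma(A)+[0,a]$. Cover this set by at most $2|X|/s$ intervals of length $as$, and extend each to the right to length $2as$. Two eigenvalues at distance at most $as$ lie in one of the extended intervals. Minami's estimate bounds the probability by $(2|X|/s)\cdot2\pi^2|X|^2s^2$.\hfill$\Box$

\medskip
Let $M_\Lambda(t)$ be the largest number of eigenvalues of $K_\Lambda$ in a closed interval of length $t$. Cutting an interval into two intervals $\Lambda_1,\Lambda_2$ is a perturbation of rank two, so
\begin{equation}\label{cut}
M_{\Lambda_1\cup\Lambda_2}(t)\le M_{\Lambda_1}(t)+M_{\Lambda_2}(t)+2.
\end{equation}
Call $x\in\ZZ$ \emph{$j$-bad} if $M_{[x,x+2^j)}(\tau_j)>4$. For any $\omega$, the interval $[x,x+2^j)$ splits into at most two $k(j)$-free intervals. By \eqref{cut} and Lemma \ref{spacing} with $s=2^{-6j}$,
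\begin{equation}\label{bad}
{\mathbb P}(x\text{ is $j$-bad})\le40\cdot2^{-3j}.
\end{equation}

\begin{lemma}\label{good}
There is a choice of $v$ such that, for almost every $\omega$, the following hold for all sufficiently large $J$, with $\ell=2^J$.
\begin{itemize}
\item[(i)] No $x\in[-5\ell,5\ell]$ is $J$-bad.
\item[(ii)] If $\Lambda,\Lambda'\subseteq[-5\ell,5\ell]$ are intervals of $\ell$ sites with $\dist(\Lambda,\Lambda')\ge2$, then $\dist(\sigma(K_\Lambda),\sigma(K_{\Lambda'}))>2e^{-10\ell}$.
\item[(iii)] $\sum_{j\ge0}2^jw_j\,\#\{x\in[-5\ell,5\ell]:x\text{ is $j$-bad}\}\le401S\ell$.
\end{itemize}
\end{lemma}
\noindent{\it Proof.} By \eqref{bad} and Borel-Cantelli, (i) holds for almost every $(v,\omega)$ and all large $J$.

For (ii), let $d_k=\dist(\omega_k,\frac{q_k}2\ZZ)$. This is the distance from the origin to the nearest of the reflection centers built into the $k$th term of $V_\omega$. We have ${\mathbb P}(d_k\le t)\le(4t+2)/q_k$. By \eqref{amp} and Borel-Cantelli, almost every $\omega$ satisfies
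$$
d_k>\log(1/a_{k+1})\quad\text{for all large }k.
$$
Fix such an $\omega$ and note that $d_k\to\infty$. Let $k+1$ be the least index with $d_{k+1}\ge5\ell$. Then $[-5\ell,5\ell]$ is $(k+1)$-free. As $k\to\infty$ with $\ell$, for large $\ell$ we have $\log(1/a_{k+1})<d_k<5\ell$, that is, $a_{k+1}>e^{-5\ell}$. Apply Lemma \ref{spacing} at level $k+1$, with $s=2e^{-5\ell}$, to $K_{\Lambda\cup\Lambda'}=K_\Lambda\oplus K_{\Lambda'}$. Summing over the pairs $\Lambda,\Lambda'$, we see that (ii) fails with probability $O(\ell^5e^{-5\ell})$. Hence (ii) also holds for almost every $(v,\omega)$ and all large $J$.

Finally, let $F(v,\omega)$ be the sum of $2^jw_j$ over those $j$ for which $0$ is $j$-bad. By \eqref{bad}, its expectation is at most $40S$. By Fubini we can choose $v$ so that $\int_\Omega F(v,\omega)\,d\omega\le40S$, and so that for almost every $\omega$, (i) and (ii) hold for all large $J$. The left side of (iii) is $\sum_{|x|\le5\ell}F(v,\omega+x)$. Since $\omega\mapsto\omega+1$ is ergodic, (iii) follows from Birkhoff's theorem.\hfill$\Box$

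\begin{lemma}\label{det}
Assume {\rm(i)} and {\rm(iii)}. If $\Lambda\subseteq[-5\ell,5\ell]$ is an interval of $\ell$ sites and $E\in\RR$ obeys $\dist(E,\sigma(K_\Lambda))\ge e^{-10\ell}$, then $|\det(K_\Lambda-E)|\ge e^{-C_1\ell}$.
\end{lemma}
\noindent{\it Proof.} For $j<J$, cut $\Lambda$ into $2^{-j}\ell$ blocks of $2^j$ sites. By \eqref{cut},
$$
M_\Lambda(\tau_j)\le6\cdot2^{-j}\ell+2^j\,\#\{x\in\Lambda:x\text{ is $j$-bad}\}.
$$
By (i), $M_\Lambda(t)\le4$ for $t\le\tau_J$. If $E_i$ are the eigenvalues of $K_\Lambda$, then
\begin{align*}
-\log|\det(K_\Lambda-E)|&\le\ell\log2+\int_0^1\#\{i:2|E_i-E|\le t\}\,\frac{dt}t\\
&\le\ell\log2+\int_{e^{-10\ell}}^1M_\Lambda(t)\,\frac{dt}t\\
&\le\ell\log2+40\ell+\sum_{j<J}w_jM_\Lambda(\tau_j).
\end{align*}
By (iii), the last sum is at most $6S\ell+401S\ell$.\hfill$\Box$

\medskip
\noindent{\it Proof of Theorem \ref{local}.} Take $v$ from Lemma \ref{good} and let $f=\lambda V_0$. This function is even and limit periodic. By \eqref{amp}, $\eta(q_k)\le\lambda2^{1-k}\eps_k\le\eps_k$ for large $k$. The map $\omega\mapsto\lambda V_\omega$ is a continuous homomorphism of $\Omega$ onto $U$, so it carries Haar measure to $\mu$. It therefore suffices to prove localization for $K$ when $\omega$ is as in Lemma \ref{good}.

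We follow the usual two-box argument \cite{vdk}. For almost every $E$ with respect to the spectral measures of $K$, the equation $Ku=Eu$ has a non-zero polynomially bounded solution (Schnol's theorem; see \cite{df2}). So it is enough to show that every such solution $u$, with $E\in[-1,3]$, decays exponentially.

Let $\ell=2^J$ be large and $|y|<4\ell$. Write $\Lambda(y)=[y-\ell/2,y+\ell/2)=[y_-,y_+]$, and call $y$ \emph{regular} if $\dist(E,\sigma(K_{\Lambda(y)}))\ge e^{-10\ell}$. For regular $y$ and $x\in\Lambda(y)$, Cramer's rule gives
\begin{align*}
|u(x)|\,|\det(K_{\Lambda(y)}-E)|\le{}&\lambda^{-(x-y_-+1)}\,|\det(K_{(x,y_+]}-E)|\,|u(y_--1)|\\
&+\lambda^{-(y_+-x+1)}\,|\det(K_{[y_-,x)}-E)|\,|u(y_++1)|,
\end{align*}
where an empty determinant is $1$. The determinants on the right are at most $4^\ell$ in modulus. For $x\in\{y,y+1\}$, both powers of $\lambda$ are at most $\lambda^{-\ell/4}$. By Lemma \ref{det} and the choice of $\lambda$, every regular $y$ therefore obeys
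\begin{equation}\label{decay}
\max\{|u(y)|,|u(y+1)|\}\le e^{-\ell}\max_{|n|\le5\ell}|u(n)|.
\end{equation}
The right side tends to zero as $\ell\to\infty$, while $u(0)$ and $u(1)$ do not both vanish. So $0$ is not regular for large $\ell$. By (ii), every $y$ with $2\ell\le|y|<4\ell$ is then regular. These ranges cover all large $|y|$, and \eqref{decay} yields $|u(y)|\le e^{-|y|/5}$ for all large $|y|$.\hfill$\Box$

\begin{thebibliography}{99}
\bibitem{as} J.~Avron and B.~Simon, Almost periodic Schr\"odinger operators. II. The integrated density of states, \emph{Duke Math. J.} {\bf 50} (1983), 369--391.
\bibitem{cf} C.~Cedzich and J.~Fillman, Absence of bound states for quantum walks and CMV matrices via reflections, arXiv:2402.11024.
\bibitem{ch1} V.~Chulaevsky, Anderson localization for generic deterministic operators, arXiv:1101.4892.
\bibitem{ch2} V.~Chulaevsky, Uniform Anderson localization, unimodal eigenstates and simple spectra in a class of ``haarsh'' deterministic potentials, arXiv:1307.7047.
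\bibitem{cgk} J.-M.~Combes, F.~Germinet and A.~Klein, Generalized eigenvalue-counting estimates for the Anderson model, \emph{J. Stat. Phys.} {\bf 135} (2009), 201--216.
\bibitem{cs} W.~Craig and B.~Simon, Subharmonicity of the Lyaponov index, \emph{Duke Math. J.} {\bf 50} (1983), 551--560.
\bibitem{df} D.~Damanik and J.~Fillman, Spectral properties of limit-periodic operators, arXiv:1802.05794.
\bibitem{df2} D.~Damanik and J.~Fillman, \emph{One-Dimensional Ergodic Schr\"odinger Operators. I. General Theory}, Amer. Math. Soc., 2022.
\bibitem{dg} D.~Damanik and A.~Gorodetski, An extension of the Kunz-Souillard approach to localization in one dimension and applications to almost-periodic Schr\"odinger operators, \emph{Adv. Math.} {\bf 297} (2016), 149--173.
\bibitem{dk} D.~Damanik and R.~Killip, Reflection symmetries of almost periodic functions, \emph{J. Funct. Anal.} {\bf 178} (2000), 251--257.
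\bibitem{vdk} H.~von Dreifus and A.~Klein, A new proof of localization in the Anderson tight binding model, \emph{Commun. Math. Phys.} {\bf 124} (1989), 285--299.
\bibitem{fk} M.~Fuchs and D.~H.~Kim, On Kurzweil's 0-1 law in inhomogeneous Diophantine approximation, \emph{Acta Arith.} {\bf 173} (2016), 41--57.
\bibitem{g} A.~Gordon, The point spectrum of the one-dimensional Schr\"odinger operator, \emph{Uspekhi Mat. Nauk} {\bf 31} (1976), 257--258.
\bibitem{hsy} R.~Han, W.~Schlag and F.~Yang, Cantor spectrum at a fixed Diophantine frequency, arXiv:2611.31904.
\bibitem{hks} A.~Hof, O.~Knill and B.~Simon, Singular continuous spectrum for palindromic Schr\"odinger operators, \emph{Commun. Math. Phys.} {\bf 174} (1995), 149--159.
\bibitem{jl} S.~Jitomirskaya and W.~Liu, Universal reflective-hierarchical structure of quasiperiodic eigenfunctions and a sharp spectral transition in phase, \emph{J. Eur. Math. Soc.} {\bf 26} (2024), 2797--2836.
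\bibitem{js} S.~Jitomirskaya and B.~Simon, Operators with singular continuous spectrum: III. Almost periodic Schr\"odinger operators, \emph{Commun. Math. Phys.} {\bf 165} (1994), 201--205.
\bibitem{liu} W.~Liu, A new proof of the sharp Gordon's lemma: no eigenvalues for Schr\"odinger operators with almost repetition potentials, arXiv:2501.03157.
\bibitem{m} N.~Minami, Local fluctuation of the spectrum of a multidimensional Anderson tight binding model, \emph{Commun. Math. Phys.} {\bf 177} (1996), 709--725.
\bibitem{p} J.~P\"oschel, Examples of discrete Schr\"odinger operators with pure point spectrum, \emph{Commun. Math. Phys.} {\bf 88} (1983), 447--463.
\end{thebibliography}

\end{document}
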